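# Limit laws for topological RNA structures, uniformly in the genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Reidys proved central limit theorems for random RNA structures of fixed genus $g$, assuming that the minimum arc length $\lambda$ and minimum stack length $r$ satisfy $\lambda\le r+1$. We remove both restrictions. For all $\lambda,r$, and uniformly for $0\le g\le(1-\varepsilon)n/(4r)$, we obtain an explicit asymptotic count and a joint local limit theorem for arcs, stacks, hairpins, bulges and interior loops. The rate is still $O(n^{-1/2})$. The genus-independent law of Li and Reidys turns out to hold exactly when $g=o(\sqrt n)$.

## 1. Results

A *diagram* is a partial matching of $\{1,\dots,n\}$. An arc $(i,j)$ has length $j-i$, and a *stack* is a maximal run of arcs $(i,j),(i+1,j-1),\dots$. A diagram with $l$ arcs has *genus* $g$ if its fatgraph has $l+1-2g$ boundary components.

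A *hairpin* is an arc enclosing no paired vertex. Two nested arcs separated only by unpaired vertices form a *bulge* if such vertices occur on exactly one side, and an *interior loop* if they occur on both sides.

Fix $\lambda,r\ge1$. A *structure* is a diagram whose arcs have length at least $\lambda$ and whose stacks have at least $r$ arcs. Let $d(n,g)$ count structures of length $n$ and genus $g$. Such a structure has at least $2g$ stacks, so $g\le n/(4r)$. For a uniformly random one, let $X=(X_1,\dots,X_5)$ count arcs, stacks, hairpins, bulges and interior loops.

### Previous results

Andersen, Penner, Reidys and Waterman [1] studied the asymptotics of $d(n,g)$ for fixed $g$ and $\lambda=2$. Li and Reidys [8] treated fixed $g$ and $\lambda\le r+1$. They proved that each $X_i$ separately is asymptotically normal, with parameters independent of $g$ and with rate $O(n^{-1/2})$ for $X_1$. They remarked that $\lambda=r+2$ can also be handled.

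For growing genus, the results I know concern unrestricted perfect matchings, or equivalently one-face maps. These were counted asymptotically in linear genus by Angel, Chapuy, Curien and Ray [2], and in all genera by Elvey Price, Fang, Louf and Wallner [6]. Janson and Louf [7] proved a Poisson law for their short cycles. I know of no limit theorem for RNA structures of growing genus.

### New results

For $v\in\mathbb R^5$ put $y_i=e^{v_i}$ and
$$K=\frac{y_2(x^2y_1)^r}{1-x^2y_1},\qquad a=\frac{(1-x)^2}{K}+1-2y_4x(1-x)-y_5x^2,\qquad b=1-y_3x^{\lambda-1},$$
$$E=\frac{(a+b)^2}{4a}-1,\qquad \Gamma=\Big(2\int_0^E\sqrt{\tfrac{\xi}{1+\xi}}\,d\xi\Big)^{2/3}.$$
The ratio $\Gamma/E$ is a positive analytic function of $E\ge0$, including at $E=0$.

At $v=0$, let $\rho\in(0,1)$ solve $\sqrt a=1+x^{(\lambda-1)/2}$. Lemma 4 shows that
$$\Gamma+3\theta x\Gamma_x=0\tag{1}$$
has a unique solution $x(\theta)\in(0,\rho]$ for each $0\le\theta<1/(4r)$, and that this solution extends analytically to small $v$. At this solution define
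$$\Lambda(\theta,v)=-\log x+\theta\log4-3\theta-3\theta\log(-3x\Gamma_x),$$
$$\mu(\theta)=\nabla_v\Lambda(\theta,0),\qquad \Sigma(\theta)=\nabla_v^2\Lambda(\theta,0).$$

**Theorem 1.** Fix any $\lambda,r\ge1$ and $\theta_0<1/(4r)$. The following hold as $n\to\infty$, uniformly for $0\le g\le\theta_0n$, where $\theta=g/n$.

(a) We have
$$d(n,g)=A(\theta)\,e^{-\tau(\theta)}\,\frac{n^{3g-3/2}}{g!}\,e^{n\Lambda(\theta,0)}\big(1+O(n^{-1/2})\big),$$
where, at $v=0$ and $x=x(\theta)$,
$$A(\theta)=\frac{\sqrt a}{8(1-x)}\,\frac{\Gamma}{E}\,\sqrt{\frac{3\Gamma_x\,x'(\theta)}{\pi}}.$$
The function $\tau$ is given by (15). It vanishes if $\theta=0$ or $\lambda\le r+1$, and is positive otherwise.

(b) The matrix $\Sigma(\theta)$ is positive definite. There is $c>0$ such that for all $m\in\mathbb Z^5$, with $\xi=(m-n\mu(\theta))/\sqrt n$,
$$\mathbb P(X=m)=\frac{\exp(-\frac12\xi^{T}\Sigma(\theta)^{-1}\xi)}{(2\pi n)^{5/2}\sqrt{\det\Sigma(\theta)}}+O\big(n^{-3}e^{-c|\xi|^2}\big).$$

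**Corollary 2.** Let $\lambda,r\ge1$ be arbitrary.

(i) Uniformly for $g\le\theta_0n$, we have $\mathbb EX=n\mu(\theta)+O(1)$. Every fixed nonzero linear form in $X$ is asymptotically normal, with error $O(n^{-1/2})$ in its distribution function.

(ii) We have $\mu_1'(\theta)>0$ on $[0,1/(4r))$. For any sequence $g=g(n)$ with $d(n,g)>0$,
$$\frac{X_1-n\mu_1(0)}{\sqrt{n\Sigma_{11}(0)}}\Rightarrow\mathcal N(0,1)\quad\text{if and only if}\quad g=o(\sqrt n).$$
If $g/\sqrt n\to c$, the limit is $\mathcal N\big(c\mu_1'(0)/\sqrt{\Sigma_{11}(0)},\,1\big)$.

(iii) If $g=o(\sqrt n)$, the number of multi-loops, as defined in [8], is asymptotically normal with its genus-zero parameters.

The case $(g,\lambda,r)=(0,2,1)$ includes the joint normality of arcs and hairpins conjectured in [3], which classical methods also reach. Theorem 1 does not cover the window $n-4rg=o(n)$. Some restriction there is necessary, since $X_1$ is constant when $n=4rg$.

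We first impose the arc-length condition only on hairpins, and represent the resulting model by conditioned independent variables, in the spirit of [2]. We then show that the remaining short arcs come from an asymptotically Poisson number of short cycles in a one-face map, even after conditioning on $X$. Constants depend only on $\lambda,r,\theta_0$.

## 2. An exact representation

Call a diagram *relaxed* if its stacks have at least $r$ arcs and its hairpins have length at least $\lambda$. Let $d^*(m)$ and $d(m)$ count relaxed diagrams and structures, respectively, with length $n$, genus $g$ and $X=m$. Put $k=m_2$ and $N=k-2g$, and assume $k\ge1$ and $N\ge0$.

With $z=\sqrt w$, let
$$P_d(w)=\sum_{\gamma\ge0}\binom d{2\gamma+1}w^\gamma=\frac{(1+z)^d-(1-z)^d}{2z}.$$

**Lemma 3 (Walsh–Lehman [9]).** Let $\sigma$ be a permutation of $2k$ points with $k+1-2g$ cycles, of lengths $d_i$. The number of perfect matchings $\alpha$ for which $\alpha\sigma$ is a single cycle is
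$$U(\sigma)=(k-1)!\,4^{-g}\,[w^g]\prod_iP_{d_i}(w).$$

*Proof.* We derive this form from [5, Theorem 5]. By that theorem, $4^g$ copies of the rooted one-face maps of genus $g$ with $k$ edges correspond to rooted plane trees with $k$ edges whose vertices are arranged in $k+1-2g$ odd cycles. Each cycle becomes one vertex of the map, and degrees add.

There are $2\cdot k!$ rooted plane trees with labelled vertices of prescribed positive degrees summing to $2k$. Also $\frac1{2\gamma+1}\binom{d-1}{2\gamma}=\frac1d\binom d{2\gamma+1}$. Hence there are $2\cdot k!\,4^{-g}[w^g]\prod_i(P_{d_i}/d_i)$ rooted maps with labelled vertices of degrees $d_i$. Marking one half-edge at each vertex and forgetting the root multiplies this by $\prod_i d_i/(2k)$. ∎

### Profiles

A *loop* of degree $d\ge1$ is a sequence $u=(u_1,\dots,u_d)$ of nonnegative integers, called gaps, with sum $|u|$. We exclude $(0,0)$, and we exclude $(u_1)$ when $u_1<\lambda-1$. Loops of degree 1 are hairpins. A loop of degree 2 is a bulge if one gap is zero, and an interior loop otherwise. A *root loop* of degree $d\ge1$ is an unrestricted sequence $(u_0,\dots,u_d)$.

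A *profile* $\Pi$ consists of stack lengths $\ell_1,\dots,\ell_k\ge r$, a root loop numbered $0$, and loops numbered $1,\dots,N$. Suppose their degrees $d_i$ sum to $2k$. The *half-edges* are the pairs $h=(i,j)$ with $1\le j\le d_i$, and $u(h)$ is the corresponding gap. Let $\sigma$ rotate each loop, and call $h_*=(0,d_0)$ the root half-edge.

Choose a perfect matching $\alpha$ such that $\phi=\alpha\sigma$ is one cycle, and label its edges $1,\dots,k$. Build a diagram as follows.

1. Write $u_0$ unpaired vertices, followed by the half-edges in the order $\phi h_*,\phi^2h_*,\dots,h_*$.
2. Replace each half-edge $h$ of edge $i$ by a block of $\ell_i$ vertices followed by $u(h)$ unpaired vertices.
3. Join the two blocks of each edge by nested arcs.

The loops are the boundary components other than those inside stacks, so the genus is $g$. The excluded sequences ensure exactly that the stacks are maximal and the hairpins are long enough. Every relaxed diagram of genus $g$ with $k$ stacks arises $k!\,N!\prod_{i\ge1}d_i$ times: number its stacks and non-root loops, and choose a starting point in each of those loops.

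### Weights

Attach an integer $\gamma\ge0$ to each loop, and assign the following weights.

- A stack of length $\ell$ has weight $y_2(x^2y_1)^\ell$.
- A non-root loop has weight $\frac1d\binom d{2\gamma+1}x^{|u|}t^dw^\gamma$. This is multiplied by $y_3$, $y_4$ or $y_5$ for a hairpin, bulge or interior loop.
- A root loop has weight $\binom d{2\gamma+1}x^{|u|}t^dw^\gamma$.

Put $s=t/(1-x)$ and $\eta=sz$. The total weights $K,L,R$ of the three types converge when $x<1$, $x^2y_1<1$ and $s+\eta<1$. Summing the series gives
$$R=\frac{s}{(1-x)((1-s)^2-\eta^2)},\qquad M:=\frac{t^2}K-L=as^2+bs-\frac1z\operatorname{artanh}\frac{\eta}{1-s}.\tag{2}$$
By Lemma 3,
$$d^*(m)=\frac{(k-1)!}{4^gN!}\,[x^ny^mt^{2k}w^g]\,K^kL^NR.\tag{3}$$

Under $\mathbf P$, sample $k$ stacks, $N$ loops and one root loop independently, proportionally to their weights. For each loop put
$$Z=(|u|,\,d,\,1_{\rm hairpin},\,1_{\rm bulge},\,1_{\rm interior}),$$
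where the indicators are zero for the root loop. Let $\mathcal E$ be the event
$$\sum\ell_i=m_1,\qquad \sum Z_i=(n-2m_1,\,2k,\,m_3,\,m_4,\,m_5),\qquad\sum\gamma_i=g.\tag{4}$$

Write $\widehat{\mathbf P}=\mathbf P(\,\cdot\mid\mathcal E)$. On profiles with the prescribed totals, $\widehat{\mathbf P}(\Pi)$ is proportional to $U(\sigma)/\prod_{i\ge1}d_i$. So if we sample $\Pi$ from $\widehat{\mathbf P}$ and then choose $\alpha$ and its labelling uniformly, we obtain a uniform relaxed diagram with $X=m$.

We will use the following nondegeneracy property.

**(ND)** Among loops with $\gamma=0$, take those with $d\in\{3,4\}$ and $|u|\le1$, together with one hairpin, one bulge and one interior loop. The differences of their $Z$-values generate $\mathbb Z^5$. Moreover, the two loops with $u=(0,0,0)$ and $\gamma\in\{0,1\}$ have the same $Z$-value and weight ratio $w/3$.

## 3. The saddle point

At $v=0$, the function $a=(1-x)^2(1+1/K)$ has negative derivative and decreases from $\infty$ to $0$ on $(0,1)$. Also
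$$4aE=(a+b+2\sqrt a)\big((\sqrt a-1)^2-x^{\lambda-1}\big).$$
Thus $\rho$ is unique, $a>1>b\ge0$ on $(0,\rho]$, and $E$ is positive on $(0,\rho)$ with a simple zero at $\rho$.

For $(x,v)$ near this segment with $E\ge0$, choose
$$s=\frac{a-b}{2a},\qquad t=(1-x)s,\qquad w=\frac{E}{as^2}=1-\frac{4a(1-b)}{(a-b)^2}\in[0,1).\tag{5}$$
Then $\eta^2=E/a$ and $(1-s)^2=(1+E)/a$. In particular $s+\eta<1$.

For fixed $x$ and $v$, the function $G=zM=\eta(as+b)-\operatorname{artanh}\frac\eta{1-s}$ satisfies
$$G_s=a\eta-\frac{\eta}{(1-s)^2-\eta^2},\qquad G_\eta=as+b-\frac{1-s}{(1-s)^2-\eta^2}.\tag{6}$$
Both derivatives vanish at (5). There $G=\sqrt{E(1+E)}-\operatorname{arsinh}\sqrt E=\frac12\Gamma^{3/2}$, so
$$4wM^2=\Gamma^3,\qquad M=\tfrac12s\sqrt a\;\Gamma\sqrt{\Gamma/E}.\tag{7}$$
Put $q=KL/t^2=1-KM/t^2\in(0,1]$.

**Lemma 4.** At $v=0$, equation (1) defines an analytic bijection $x:[0,1/(4r))\to(0,\rho]$ with $x'<0$. For some $\delta_0>0$, this solution extends analytically to $0\le\theta\le\theta_0$, $|v|\le\delta_0$. On that set:

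1. $w\asymp\theta$ and $\nabla_v^2\Lambda\ge cI$.
2. If $m=n\nabla_v\Lambda(\theta,v)$, then $k\asymp N\asymp n$ and $N=qk$. With the root loop omitted, the sums in (4) have $\mathbf P$-expectations equal to their prescribed values.

*Proof.* Take Hessians in the logarithms of $x,t,w,y_i$, and write $\dot x,\dot t,\dot w,\dot y_i$ for the components of a tangent vector in these coordinates. For $E>0$, the identity $-\log M=\log(K/t^2)-\log(1-q)$ gives
$$(1-q)\nabla^2(-\log M)=\nabla^2\log K+q\nabla^2\log L+\frac q{1-q}(d\log q)^2.$$

The first two Hessians on the right are covariance matrices. Let $v=0$, with $x$ in a compact subset of $(0,\rho]$. Using (ND),
$$\nabla^2\log K\ge c(2\dot x+\dot y_1)^2,\qquad \nabla^2\log L\ge c(\dot x^2+\dot t^2+\dot y_3^2+\dot y_4^2+\dot y_5^2+w\dot w^2).$$
In $d\log q$, the coefficient of $\dot y_2$ is $1$, that of $\dot w$ is $O(w)$, and the others are bounded. Therefore
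$$(1-q)\nabla^2(-\log M)\ge c(\dot x^2+\dot t^2+|\dot y|^2+w\dot w^2).\tag{8}$$

Eliminating variables at a stationary point replaces a Hessian by its Schur complement. Since $\log G$ and $\log M$ have the same Hessian, (6)–(8) imply $(x\partial_x)^2\log\Gamma<0$ on $(0,\rho)$.

As $x\to0$ we have $\log\Gamma\sim-\frac{4r}3\log x$, so concavity gives $x\Gamma_x/\Gamma\to-4r/3$. Hence $-\Gamma/(3x\Gamma_x)$ decreases from $1/(4r)$ to $0$ with negative derivative. At $\rho$ that derivative is $-1/(3\rho)$. The assertions about $x$ follow from the implicit function theorem.

By (1), (5) and (7), each of $\Gamma,w,M,1-q$ is $\theta$ times a positive analytic function. So $\kappa=2\theta/(1-q)$ is positive and analytic, including at $\theta=0$.

For $\theta>0$, consider $\Phi=-\log x-\theta\log w-2\theta\log M$. Our point is stationary for $\Phi$ in $(x,t,w)$, and the stationary value is $\Lambda+3\theta-3\theta\log\theta$. Thus (8) gives $\Sigma(\theta)\ge c\kappa I$. Continuity extends the bound to $\theta=0$ and to small $v$.

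Finally,
$$d\Phi=-d\log x-\theta\,d\log w+\kappa\,d\log(K/t^2)+\kappa q\,d\log L.$$
At the stationary point $\nabla_v\Phi=\nabla_v\Lambda$. The $v_2$-coordinate gives $k=n\kappa$, and hence $N=n\kappa q$. The other coordinates give the stated expectations. These identities extend to $\theta=0$ by continuity. ∎

Differentiating the stationary value and using (1) also gives
$$\mu_i(\theta)=\frac{y_i\,\partial E/\partial y_i}{x\,\partial E/\partial x}\bigg|_{v=0,\ x=x(\theta)}.\tag{9}$$

Let $\wp(j)=j^je^{-j}/j!$, with $0^0=1$. Then $\wp(j)\asymp(j+1)^{-1/2}$, and the definition of $\Lambda$ gives
$$(2g)!\,x^{-n}\Gamma^{-3g}=\frac{n^{3g}e^{n\Lambda}}{g!\,\wp(g)\wp(2g)}.$$
By (7), equation (3) therefore becomes, for every $|v|\le\delta_0$,
$$d^*(m)=\frac{n^{3g}}{g!}\,e^{n\Lambda(\theta,v)-v\cdot m}\cdot\frac Rk\cdot\frac{\binom k{2g}q^N(1-q)^{2g}}{\wp(2g)}\cdot\frac{\mathbf P(\mathcal E)}{\wp(g)}.\tag{10}$$

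## 4. A local estimate valid down to genus zero

In Sections 4 and 5, assume $|v|\le\delta_0$ and $m=n\nabla_v\Lambda(\theta,v)\in\mathbb Z^5$.

**Lemma 5.**

(i) There is a positive analytic function $A_1$ such that
$$\mathbf P(\mathcal E)=A_1(\theta,v)\,n^{-3}\wp(g)\big(1+O(n^{-1/2})\big).$$

(ii) Select the root loop, any $\lceil N/2\rceil$ other loops, and any $\lceil k/2\rceil$ stacks. Their joint law under $\widehat{\mathbf P}$ has bounded density with respect to their law under $\mathbf P$.

(iii) If $Q(\Pi)=\mathbf P(\sum\gamma_i=g\mid\Pi)$, then $\widehat{\mathbf E}[1/Q]=O(\sqrt{g+1})$.

*Proof.* The parameters lie in a compact subset of the domain of convergence. So all variables have uniform exponential moments. Since $w\asymp\theta$, moments restricted to $\{\gamma\ge1\}$ are $O(\theta)$, and moments restricted to $\{\gamma\ge2\}$ are $O(\theta^2)$.

By the classical lattice local limit theorem, the stacks contribute a factor $(2\pi k\operatorname{Var}\ell)^{-1/2}(1+O(n^{-1/2}))$ to $\mathbf P(\mathcal E)$.

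For a non-root loop put
$$V=\operatorname{Cov}Z,\qquad \mathbf c=V^{-1}\operatorname{Cov}(Z,\gamma),\qquad \chi=\frac{\operatorname{Var}\gamma-\mathbf c^TV\mathbf c}{\mathbf E\gamma}.$$
Then $\mathbf c=O(\theta)$, and $\chi=1+O(\theta)$ is positive and analytic, including at $\theta=0$. We claim that the loops contribute
$$(2\pi N)^{-5/2}(\chi\det V)^{-1/2}\,\wp(g)\big(1+O(n^{-1/2})\big).\tag{11}$$

Let $\psi(\xi,\zeta)$ be the characteristic function of the centred vector $(Z,\gamma)$. By (ND),
$$|\psi(\xi,\zeta)|^N\le e^{-cn|\xi|^2-cg\zeta^2}\qquad\text{on }[-\pi,\pi]^6.\tag{12}$$
When $\theta$ is bounded away from zero, (11) follows from the classical local limit theorem and Stirling's formula.

Now let $\theta$ be small, and put $f(\zeta)=e^{i\zeta}-1-i\zeta$. For small $|\xi|$ and all $|\zeta|\le\pi$,
$$\begin{aligned}N\log\psi={}&-\tfrac N2(\xi+\zeta\mathbf c)^TV(\xi+\zeta\mathbf c)+g f(\sqrt\chi\,\zeta)\\&+O\big(n|\xi|^3+g|\xi|^2|\zeta|+g|\xi|\zeta^2+g\theta|\zeta|^3\big).\end{aligned}$$
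To see this, note that the main term agrees with $N\log\psi$ to second order at the origin. The third derivatives of $\log\psi$ are bounded, and those involving $\zeta$ are $O(\theta)$. Finally, $\partial_\zeta^3\log\psi=(g/N)f'''(\zeta)+O(\theta^2+\theta|\xi|)$. Taylor's theorem gives the stated error.

For small $\theta$, the exponential of the main term also satisfies the bound (12). The root loop multiplies the Fourier integrand by $1+O(|\xi|+\theta|\zeta|)$. Values of $\xi$ away from zero contribute an exponentially small amount.

Using $|e^{A}-e^{B}|\le|A-B|\max(|e^A|,|e^B|)$, we may therefore replace the integrand by the exponential of the main term, at a cost of $O(n^{-3}(g+1)^{-1/2})$. The integral over $\xi$ is Gaussian. The remaining integral is
$$\frac1{2\pi}\int_{-\pi}^{\pi}e^{gf(\sqrt\chi\zeta)}\,d\zeta=\chi^{-1/2}\wp(g)+O(\theta e^{-g}).$$
This proves (11), and hence (i).

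For (ii), apply (12) and the analogous bound for stacks to the unselected objects. Every point probability of their sums is $O(n^{-3}(g+1)^{-1/2})$. Dividing by (i) bounds the density.

For (iii), let $\mathcal E_0$ be (4) without its last condition. Then $\mathbf P(\mathcal E_0)=O(n^{-3})$ and $\widehat{\mathbf E}[1/Q]\le\mathbf P(\mathcal E_0)/\mathbf P(\mathcal E)$. ∎

## 5. Short crossing arcs

**Proposition 6.** There is an analytic function $\tau(\theta,v)$, with $\tau(0,v)=0$, such that
$$d(m)/d^*(m)=e^{-\tau(\theta,v)}+O(n^{-1/2}).$$

*Proof.* A relaxed diagram of genus zero is a structure, so assume $g\ge1$. We write $\mathcal L$ for a fixed power of $\log n$, which may change from line to line.

**Step 1: defects.** Fix a profile. A *short trail* consists of half-edges $h_1,\dots,h_p$, with $p\ge1$, and distinct labels $i_1,\dots,i_p$. Putting $h_0=\sigma h_p$, we require that:

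- the pairs $\{\sigma h_{j-1},h_j\}$, for $1\le j\le p$, form a matching with $p$ edges;
- none of $h_0,\dots,h_p$ is $h_*$;
- $\sum_{j=0}^pu(h_j)+\sum_{j=1}^p\ell_{i_j}\le\lambda-2$.

This matching, with its edges labelled $i_1,\dots,i_p$, is called a *defect*. It *occurs* if it is contained in the labelled matching $\alpha$. Note that $p<\lambda$.

If a defect occurs, then $h_0,h_1,\dots,h_p,\alpha h_0$ are consecutive. So the innermost arc of the stack at $h_0$ has length less than $\lambda$.

Conversely, suppose some arc has length less than $\lambda$, and take a shortest one. It encloses no complete arc and is not a hairpin, so the blocks under it form a short trail. Thus the diagram is a structure exactly when the number $W$ of occurring defects is zero.

Regard loops as vertices. Each defect is then a closed trail. Call it *simple* if $h_1,\dots,h_p$ lie in distinct loops.

Call a profile *good* if $\max d_i\le\log^2n$, $\sum d_i^3\le Cn$, and at least $cn$ loops have degree 3. Apply exponential tails and Chebyshev's inequality under $\mathbf P$ to each half of the loops, and then use Lemma 5(ii). For suitable constants, the profile is good with $\widehat{\mathbf P}$-probability $1-O(1/n)$.

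In Steps 2 and 3, fix a good profile and put $\epsilon=1/(gQ(\Pi))$.

**Step 2: prescribed edges.** Let $\beta$ be a labelled partial matching with $j=O(\log n)$ edges, viewed as an involution fixing the unmatched points.

Its *old degrees* are the degrees of the loops it meets, and $\deg\beta$ denotes their sum. The cycles of $\sigma\beta$ partition the half-edges of these loops. The *new degrees* are the numbers of unmatched points in those cycles. Put
$$\delta=\tfrac12(j+\#\text{new}-\#\text{old}),\qquad \omega(\beta)=k^{-2j}(4w)^\delta\,\frac{\prod_{\rm new}P_d(w)}{\prod_{\rm old}P_d(w)}.$$
Each transposition changes the number of cycles by one, so $\delta\in\{0,\dots,j\}$. We claim that
$$\mathbb P(\beta\text{ occurs}\mid\Pi)=\omega(\beta)\big(1+O(j^2/n)\big)\big(1+O(\epsilon\deg\beta)\big).\tag{13}$$

If a new degree is zero, then for every $\alpha\supset\beta$ the permutation $\alpha\sigma$ has a cycle inside the support of $\beta$. Both sides of (13) then vanish, since $P_0=0$.

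Otherwise, let $\sigma'$ be the first-return map of $\sigma\beta$ to the unmatched points. For $\alpha=\beta\cup\alpha'$, every cycle of $\alpha\sigma$ meets those points, and the first-return map of $\alpha\sigma$ is $\alpha'\sigma'$. So $\beta$ has $U(\sigma')$ completions, and the genus associated with $\sigma'$ is $g-\delta$. By Lemma 3, the probability in (13) equals
$$\frac{(k-j)!}{k!}\,\frac{(k-j-1)!}{(k-1)!}\,(4w)^\delta\,\frac{\prod_{\rm new}P_d(w)}{\prod_{\rm old}P_d(w)}\,\frac{Q'}{Q}.$$
Here $Q'$ is the probability that independent variables with generating functions $P_d(w\zeta)/P_d(w)$, one for each cycle of $\sigma'$, sum to $g-\delta$.

The sums defining $Q$ and $Q'$ share the contribution $Y$ of the untouched loops. It includes order $n$ Bernoulli variables of parameter $w/(3+w)\asymp g/n$. Fourier inversion gives
$$\sup_i|\mathbb P(Y=i+1)-\mathbb P(Y=i)|\le\int_{-\pi}^\pi|\zeta|e^{-cg\zeta^2}d\zeta=O(1/g).$$
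Both $Q$ and $Q'$ are averages of $\mathbb P(Y=g-i)$ over $0\le i\le\deg\beta$. Hence $|Q-Q'|=O(\deg\beta/g)$, which proves (13).

The weight $\omega$ is multiplicative over matchings that share no loop or label. Since $0\le z<1$, we have $(1+z)^{d-1}\le P_d(w)\le d(1+z)^{d-1}$ for $d\ge1$. There are at most $2j$ old and $3j$ new degrees, and the new ones sum to $\deg\beta-2j$. It follows that
$$\omega(\beta)\le k^{-2j}\mathcal L^j.$$

For a simple defect $D$ with $p$ edges, $p-1$ transpositions merge the loops and the last one splits the result into two cycles. One of these is $(h_0,\sigma h_0,\sigma h_1,\dots,\sigma h_{p-1})$. So the new degrees are $1$ and $B=\deg D-2p-1$, and
$$\omega(D)=4wk^{-2p}\frac{P_B(w)}{\prod_{\rm old}P_d(w)}\le4wk^{-2p}\deg D.\tag{14}$$

**Step 3: inclusion–exclusion.** Let $T=\sum_{D\text{ simple}}\omega(D)$. By (14) and goodness,
$$T\le\sum_{D\text{ simple}}\omega(D)\deg D\le4w\sum_{p<\lambda}p^2\Big(\frac1k\sum_id_i^3\Big)^p=O(\theta).$$
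Also, the simple defects using any specified loop or label have total weight $O(\mathcal L/n)$.

Put $J=\lceil\log n\rceil$ and $S_i=\mathbb E[\binom Wi\mid\Pi]$. Then $S_i$ is the sum, over families of $i$ defects, of the probability that all of them occur.

First consider families of simple defects that pairwise share no loop or label. By (13), multiplicativity and the last two bounds, their contributions differ from $T^i/i!$ by $O(\theta\epsilon+\mathcal L/n)$ in total over $i\le J$.

Any other family that can occur has a connected component that is not a single simple defect. Call such a connected family *complex*. If its union has $j$ edges and $\nu$ vertices, we claim that
$$j-\nu\ge\max(1,\ j/\lambda-1).$$
Add its defects one at a time, keeping the union connected. The first has $j-\nu\ge0$, with equality only if it is simple. A later defect that adds edges adds fewer than $\lambda$. It also increases $j-\nu$, because every new vertex receives at least two new half-edges and some old vertex receives at least one. Finally, a simple cycle contains no other closed trail. The claim follows.

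For given $j\le\lambda J$ and $\nu$, there are at most $n^\nu$ choices of loops, $\mathcal L^j$ matchings on them, and $k^j$ labellings. A short trail in a given matching is determined by $h_1$ and $p$. So each matching supports at most $2^{2\lambda j}$ families. The total weight of the unions of complex families is therefore
$$T'\le\sum_{j\le\lambda J}j\,\mathcal L^j\,n^{-\max(1,\,j/\lambda-1)}=O(\mathcal L/n).$$

By (13), families with a complex component contribute at most $(1+\epsilon)\mathcal L\,e^T(e^{T'}-1)$. Thus
$$\sum_{i\le J}\Big|S_i-\frac{T^i}{i!}\Big|=O\big(\theta\epsilon+(1+\epsilon)\mathcal L/n\big).$$

Since $T^J/J!=O(1/n)$, the Bonferroni inequalities give the same bound for $|\mathbb P(W=0\mid\Pi)-e^{-T}|$. Lemma 5(iii) gives $\widehat{\mathbf E}\epsilon=O(g^{-1/2})$, and $\theta g^{-1/2}\le n^{-1/2}$. Consequently
$$d(m)/d^*(m)=\widehat{\mathbf E}e^{-T}+O(n^{-1/2}).$$

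**Step 4: concentration of $T$.** On good profiles, defects meeting the root loop contribute $O(\mathcal L/n)$ to $T$. The rest of $T$ equals
$$\sum_{p<\lambda}\frac{(N)_p(k)_p}{k^{2p}}\,U_p,$$
where $(\cdot)_p$ is a falling factorial. Here $U_p$ is the average of a kernel $H_p$ over ordered choices of $p$ distinct non-root loops and $p$ distinct labels.

The kernel sums $k^{2p}\omega(D)$ over the short trails through those loops and labels in order, dividing each term by the number of short trails that define the same defect $D$. By (14), it is bounded by a polynomial in the degrees.

The prefactor of $U_p$ is $q^p+O(1/n)$. Define
$$\tau(\theta,v)=\sum_{p<\lambda}q^p\,\mathbf EH_p.$$
This function is analytic, and it vanishes when $w=0$.

Let $U_p'$ be the same average taken over a selected half of the loops and labels. Only a fraction $O(1/n)$ of the pairs of its terms overlap, so its $\mathbf P$-variance is $O(1/n)$. Lemma 5(ii) then gives $\widehat{\mathbf E}|U_p'-\mathbf EH_p|=O(n^{-1/2})$. Since $U_p$ is the average of $U_p'$ over all selections, the same bound holds for $U_p$. This proves the proposition. ∎

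### The value of $\tau$

Set $v=0$. In a simple trail, call $u(h_0),\dots,u(h_p)$ the *left* gaps, and call the other gaps of its loops the *right* gaps. Mark their sizes by $x_1$ and $x_2$, each arc in its stacks by $x_1x_2$, and the new degree $B$ by $\zeta$.

The loop containing $h_p$ has generating function $(1-x_1)^{-2}(1-x_2-\zeta)^{-1}$. Each other loop has generating function $(1-x_1)^{-1}(1-x_2-\zeta)^{-1}-1$. Each stack contributes $\tilde K=(x_1x_2)^r/(1-x_1x_2)$. Summing over $p$, with no length restriction, gives
$$\sum_{i,j,B}f_{ijB}\,x_1^ix_2^j\zeta^B=\frac{\tilde K}{(1-x_1)\big[(1-x_1)(1-x_2-\zeta)(1+\tilde K)-\tilde K\big]}.$$

The trail is short when $i\le\lambda-2$. A simple defect supports at most one short trail in each direction. The reverse direction gives one exactly when $B=1$ and $j\le\lambda-2$.

In $q^p\mathbf EH_p$, the factors $P_d/d$ in the loop weights cancel the denominator in (14) and the $d$ choices of starting half-edge. Also $(q/KL)^p=t^{-2p}$. Hence $\tau(\theta)=\tau(\theta,0)$ is
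$$\tau(\theta)=4w\sum_{i\le\lambda-2}\ \sum_{j,B\ge0}f_{ijB}\,x^{i+j}t^{B+1}P_B(w)\;-\;2wt^2\sum_{i,j\le\lambda-2}f_{ij1}\,x^{i+j},\tag{15}$$
with $x=x(\theta)$ and $t,w$ as in (5).

We have $f_{ijB}=0$ for $i<r$, and $f_{rr1}=1$. The subtracted term is at most half of the first term. So $\tau>0$ exactly when $\theta>0$ and $\lambda\ge r+2$. For example, $\lambda=r+2$ gives $\tau=2x^{2r}E\,\big(2-(1-x)^2/a\big)$.

## 6. Proofs of the main results

### Proof of Theorem 1

Positive definiteness was proved in Lemma 4. By the same lemma, there is $\delta_1>0$ such that each $m$ with $|m/n-\mu(\theta)|\le\delta_1$ equals $n\nabla_v\Lambda(\theta,v)$ for a unique $|v|\le\delta_0$. This $v$ is $O(|\xi|/\sqrt n)$.

Since $q=N/k$,
$$\binom k{2g}q^N(1-q)^{2g}=\frac{\wp(N)\wp(2g)}{\wp(k)}=q^{-1/2}\wp(2g)\big(1+O(1/n)\big).$$
Combining this with (10), Lemma 5(i) and Proposition 6 gives
$$d(m)=A_2(\theta,v)\,e^{-\tau(\theta,v)}\,\frac{n^{3g-4}}{g!}\,e^{n\Lambda(\theta,v)-v\cdot m}\big(1+O(n^{-1/2})\big),$$
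where $A_2$ is positive and analytic.

Our $v$ minimizes the exponent. By Taylor's theorem,
$$n\Lambda(\theta,v)-v\cdot m-n\Lambda(\theta,0)=-\tfrac12\xi^T\Sigma^{-1}\xi+O(|\xi|^3/\sqrt n),$$
and the left side is at most $-c|\xi|^2$. After decreasing $c$, we obtain
$$d(m)=\frac{n^{3g-4}e^{n\Lambda(\theta,0)}}{g!}\Big[A_2(\theta,0)e^{-\tau(\theta)}e^{-\frac12\xi^T\Sigma^{-1}\xi}+O\big(n^{-1/2}e^{-c|\xi|^2}\big)\Big].\tag{16}$$

If $|m/n-\mu|>\delta_1$, apply (10) with $v$ a small fixed multiple of the unit vector in the direction of $\xi$. Bounding both probabilities in (10) by 1 gives
$$d(m)\le C\,\frac{n^{3g+1}}{g!}\,e^{n\Lambda(\theta,0)-cn}.$$
The single diagram without arcs also obeys this bound, since $\rho<1$. As $d(m)=0$ outside $[0,n]^5$, equation (16) holds for all $m$.

Summing (16) over $m$ proves (a), with some positive continuous function in place of $A$. Dividing (16) by that sum proves (b). The same argument shows that the total number $d^*(n,g)$ of relaxed diagrams satisfies (a) without the factor $e^{-\tau}$.

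It remains to identify $A$. By continuity, it suffices to take a fixed rational $\theta>0$ and $g=\theta n$. Summing (3) over $m$ gives, at $v=0$,
$$d^*(n,g)=(2g-1)!\,4^{-g}\,[x^nt^0w^g]\,RM^{-2g}.$$

The series $1/M=\sum_{j\ge0}(K/t^2)^{j+1}L^j$ has nonnegative coefficients and is aperiodic by (ND). At the saddle point its mean exponent vector is $(n,0,g)/(2g)$. The classical local limit theorem gives
$$d^*(n,g)\sim\frac{(2g-1)!\,R\,x^{-n}\Gamma^{-3g}}{(4\pi g)^{3/2}\sqrt\Delta},$$
where $\Delta$ is the Hessian determinant of $-\log M$ in $(\log x,\log t,\log w)$.

By (6), the Hessian determinant of $G$ in $(s,\eta)$ is $4\eta^2a^3$. The Jacobian of $(s,\eta)$ with respect to $(\log t,\log w)$ is $s\eta/2$. So the $(t,w)$-block has determinant $4as^2E^2/\Gamma^3$. By (1), its Schur complement is
$$-\tfrac32(x\partial_x)^2\log\Gamma=-\frac{x}{2\theta^2x'(\theta)}.$$
Substitute these values, together with $R=as/(1-x)$ and $\Gamma/\theta=-3x\Gamma_x$. Stirling's formula then gives the stated $A(\theta)$. ∎

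### Proof of Corollary 2

(i) Sum Theorem 1(b) over a half-space. The error terms sum to $O(n^{-1/2})$, and the Gaussian Riemann sum has error $O(n^{-1/2})$. Summing against $m-n\mu$ instead gives the expectation.

(ii) Put
$$\iota(x)=\frac{r-(r-1)x^2}{1-x^2+x^{2r}}.$$
Equation (9) gives
$$\frac1{\mu_1}=2+\frac2{\iota(x)}\Big(\frac x{1-x}+\frac{(\lambda-1)x^{\lambda-1}}{a-b}\Big).$$
On $(0,\rho]$ we have
$$x\partial_x\log\iota\le\frac{2x^2}{1-x^2},\qquad x\partial_x\log\frac x{1-x}=\frac1{1-x},$$
$$x\partial_x\log\frac{x^{\lambda-1}}{a-b}=\frac{(\lambda-1)(a-1)-xa_x}{a-b}\ge-\frac{xa_x}a\ge\frac{2x}{1-x}.$$
The last two logarithmic derivatives strictly exceed the first. So $1/\mu_1$ has positive derivative in $x$. Since $x'(\theta)<0$, we get $\mu_1'(\theta)>0$.

For $g\le\theta_0n$, it follows that $\sqrt n\,(\mu_1(\theta)-\mu_1(0))\asymp g/\sqrt n$. Both limit statements in this range now follow from (i).

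To cover the remaining genera, note that $\mu_1(0)<1/2$, and choose $\theta_0$ with $2r\theta_0>\mu_1(0)$. If $g>\theta_0n$, then $X_1\ge2rg>2r\theta_0n$. The normalized variable then tends to infinity.

(iii) There are $X_2-2g-X_3-X_4-X_5$ non-root loops of degree at least 3. Number the half-edges in backbone order. Such a loop is a multi-loop exactly when it contains only one $i$ with $\sigma(i)\le i$.

We count these indices as in Chapuy's trisection lemma [4]. Since $\sigma(i)=\alpha(i+1)$, there are $k+1$ of them: one for each right endpoint, and $i=2k$. Each of the $k+1-2g$ loops contains at least one. So at most $2g$ loops contain more than one.

The number of multi-loops is therefore $X_2-X_3-X_4-X_5+O(g)$, and (i) applies when $g=o(\sqrt n)$. ∎
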